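\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title[Limits of Weierstrass points]{Limits of Weierstrass points on nodal curves\\ with nodes in arbitrary position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud and Harris \cite{EH} asked where Weierstrass points go when smooth curves degenerate to a stable curve that is not of compact type. Esteves and Medeiros \cite{EM0,EM} found the limits on curves with two components, and Amini, Esteves and Garcez \cite{AEG} found the limit canonical systems for any number of components. Both assume that the nodes are in general position on each component. We remove this assumption.

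For every nodal curve in characteristic zero, we compute the limit Weierstrass divisor of each smoothing and prove that the limit canonical systems form a connected projective variety $\V$. We determine which points are limits of Weierstrass points, and on which stable curves the limit divisor is independent of the smoothing. For two smooth components meeting at $\delta$ arbitrary points, we give a closed formula for the limit along a general regular smoothing. Unless both components are rational, we show that $\dim\V=\delta-1$ exactly when the points are in general position. Otherwise the dimension is larger, and it need not be pure.
\end{abstract}

\maketitle

\section{The linear systems of a smoothing}

We work over an algebraically closed field $k$ of characteristic zero. Put $R:=k[[t]]$, $K:=k((t))$ and $B:=\operatorname{Spec}R$. Curves are connected, projective and nodal, and genus means arithmetic genus. Fix a curve $C$ of genus $g>0$. Its irreducible components $C_i$ have genera $g_i$ and dualizing sheaves $\omega_i$.

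A \emph{smoothing} of $C$ is a flat projective map $\pi\colon S\to B$ with special fiber $C$ and smooth generic fiber $S_\eta$. Let $\omega_\pi$ be its dualizing sheaf. The closure in $S$ of the Weierstrass scheme of $S_\eta$ cuts out a cycle $[W_\pi]$ on $C$, the \emph{limit Weierstrass divisor}. The holomorphic differentials on $S_\eta$ that are regular at the generic point of $C_i$ form an $R$-lattice. Their restrictions to $C_i$ form a $g$-dimensional space $V_{\pi,i}$ of rational differentials, the \emph{aspect} of $\pi$ on $C_i$.

The Wronskian of $V_{\pi,i}$ is a rational differential of order $g(g+1)/2$ on the normalization of $C_i$. Let $\Wr(V_{\pi,i})$ be the push-forward of its divisor to $C$. In these terms, the formula of \cite[Thm.~7]{Es} and \cite[Thm.~2.8]{EM}, valid for every smoothing, reads
\begin{equation}\label{W}
[W_\pi]=\sum_i\Wr(V_{\pi,i})+g(g+1)\sum_{p\text{ node of }C}p.
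\end{equation}
In particular, a smooth point $x$ of $C$ on $C_i$ appears in $[W_\pi]$ if and only if a nonzero element of $V_{\pi,i}$ vanishes at $x$ to order at least $g$. So our task is to find the aspects.

Let $\Sigma$ be a set of nodes of $C$, and $C^\Sigma$ the normalization of $C$ along $\Sigma$. Call the points of $C^\Sigma$ above $\Sigma$ \emph{branches}, and let $b'$ be the branch opposite to $b$. The complete local ring of $S$ at a node in $\Sigma$ has the form
\[
R[[z_b,z_{b'}]]/(z_bz_{b'}-t_b),\qquad 0\neq t_b=t_{b'}\in tR.
\]
Multiplying $z_b$ by a unit and $z_{b'}$ by its inverse, we may prescribe the coordinate that $z_b$ induces on its branch.

Modulo any power of $t$, this ring has the same punctured spectrum as $R[[z_b]]\times R[[z_{b'}]]$. Formal patching \cite{HS} allows us to replace one ring by the other, and the resulting formal curve is algebraic by Grothendieck's existence theorem. We say that we \emph{cut} $S$ along $\Sigma$. We obtain a family $\cC\to B$ smoothing each connected component of $C^\Sigma$, with a section through each branch $b$, also denoted $b$, and a formal coordinate $z_b$ along it. Conversely, any such family, sections, coordinates and elements $t_b$ can be \emph{glued} to give a smoothing of $C$.

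Let $\Omega$ be the module of sections of $\omega_{\cC/B}$ on the $t$-adic completion of the complement of these sections. Each $\alpha\in\Omega$ has expansions
\[
\alpha=\sum_{j\in\mathbb Z}a_{b,j}(\alpha)\,z_b^j\,\frac{dz_b}{z_b},\qquad a_{b,j}(\alpha)\in R.
\]
For $j\geq1$ choose a section $\eta_{b,j}$ of $\omega_{\cC/B}((j+1)b)$ with polar part $z_b^{-j}dz_b/z_b$, equal to zero on the connected components of $\cC$ not containing $b$. It exists because $H^1(\omega_{\cC/B}(b))$ vanishes on the component containing $b$, and the residue at a single pole is automatically zero. Define
\[
\Phi\colon\Omega\to t\Omega,\qquad
\Phi\alpha:=-\sum_b\sum_{j\geq1}t_b^j\,a_{b',j}(\alpha)\,\eta_{b,j}.
\]
Let $\Omega_0\subseteq H^0(\omega_{\cC/B}(\sum b))$ consist of the forms with opposite residues at opposite branches.

\begin{lemma}\label{glue}
The module $H^0(\omega_\pi)$ consists of those $\alpha\in\Omega$ such that
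\begin{equation}\label{match}
a_{b,-j}(\alpha)=-t_b^j\,a_{b',j}(\alpha)\quad\text{for all $b$ and all $j\geq0$.}
\end{equation}
It is equal to $(1+\Phi+\Phi^2+\cdots)\,\Omega_0$.
\end{lemma}

\begin{proof}
At a node in $\Sigma$ the sheaf $\omega_\pi$ is generated by $dz_b/z_b=-dz_{b'}/z_{b'}$. Each element of the complete local ring is uniquely a sum $c_0+\sum_{j\geq 1} c_jz_b^j+\sum_{j\geq 1} c'_jz_{b'}^j$ with coefficients in $R$. Substituting $z_bz_{b'}=t_b$ on either side shows that $\alpha$ extends across the node if and only if \eqref{match} holds for $b$ and $b'$. Next, \eqref{match} says precisely that $\alpha-\Phi\alpha$ has at most simple poles, with opposite residues at opposite branches. That is, $(1-\Phi)\alpha\in\Omega_0$. The geometric series inverts $1-\Phi$, since $\Omega$ is $t$-adically complete.
\end{proof}

This is a formal version of the solution of the jump problem in \cite{GKN,HN}.

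A \emph{tail} is a pair $(Y,\Delta)$, where $Y$ is a curve, say of genus $h$, and $\Delta$ is a set of $\delta\geq1$ smooth points of $Y$. A \emph{datum} on the tail consists of a smoothing $\cY\to B$ of $Y$ and, for each $p\in\Delta$, a section through $p$, a formal coordinate $z_p$ along it, and a nonzero $t_p\in tR$. Let $\cH:=H^0(\omega_{\cY/B})$ and $J:=\Delta\times\{1,\dots,2h-1\}$. We call $j$ the \emph{level} of $(p,j)$, and write $e_{p,j}$ for the standard basis of $k^J$. Define
\[
\tau\colon\cH\otimes K\to K^J,\qquad
\tau\beta:=\big(t_p^j\,a_{p,j}(\beta)\big)_{(p,j)\in J}.
\]

A nonzero $\beta\in\cH\otimes K$ has $2h-2$ zeros on the generic fiber. If $j$ is the first index minimizing $\ord_t a_{p,j}(\beta)$, then $j-1$ of these zeros specialize to $p$, by Weierstrass preparation. So $j\leq2h-1$. It follows that $\tau$ is injective and that
\begin{equation}\label{high}
\text{if }\tau\beta\in R^J,\text{ then }t_p^ja_{p,j}(\beta)\in tR\text{ for all $p\in\Delta$ and }j\geq2h.
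\end{equation}
The \emph{limit} of the datum is the $h$-dimensional space
\[
L:=\text{image of }\tau(\cH\otimes K)\cap R^J\text{ in }k^J.
\]
We extend its vectors by zero in levels $j\geq 2h$.

Suppose we replace $z_p$ by another coordinate $uz_p+\cdots$ and $t_p$ by $ut_p$. Then $\tau$ is multiplied by a triangular matrix congruent to the identity modulo $t$, so $L$ is unchanged. Hence the set
\[
\T(Y,\Delta)\subseteq\Grass_h(k^J)
\]
of the limits of all data can be computed using any one choice of coordinates on each pointed smoothing.

The \emph{tails of $C_i$} are the pairs $(Y,\Delta_Y)$, where $Y$ is a connected component of $\overline{C-C_i}$ and $\Delta_Y:=Y\cap C_i$. Write $h_Y$ for the genus of $Y$ and $\delta_Y:=|\Delta_Y|$. Then
\begin{equation}\label{genus}
g=g_i+\sum_Y(h_Y+\delta_Y-1).
\end{equation}
Fix a formal coordinate $w_p$ on $C_i$ at each point $p$ of each $\Delta_Y$. Write the polar part at $p$ of a differential $\varphi$ on $C_i$ as $\sum_{j\geq0}c_{p,j}(\varphi)\,w_p^{-j}dw_p/w_p$. Cutting a smoothing along $\bigcup\Delta_Y$, with coordinates inducing the $w_p$ on $C_i$, gives a datum on each tail. Let $L_Y$ be its limit.

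\begin{theorem}\label{aspect}
For every smoothing $\pi$ of $C$, the aspect $V_{\pi,i}$ is the space of rational sections $\varphi$ of $\omega_i$, regular away from $\bigcup\Delta_Y$, such that for each tail $Y$ of $C_i$,
\begin{equation}\label{cond}
\sum_{p\in\Delta_Y}c_{p,0}(\varphi)=0
\qquad\text{and}\qquad
\big(c_{p,j}(\varphi)\big)_{p\in\Delta_Y,\ j\geq1}\in L_Y.
\end{equation}
\end{theorem}

\begin{proof}
Let $\alpha\in H^0(\omega_\pi)\otimes K$ be regular at the generic point of $C_i$, and let $\varphi$ be its restriction to $C_i$. Fix a tail $Y$. For $p\in\Delta_Y$, denote by $p$ the branch on $Y$ and by $p'$ the branch on $C_i$. All the $a_{p',j}(\alpha)$ lie in $R$. So the part of $\Phi\alpha$ on $\cY$ lies in $t\Omega$, even though $\alpha$ may have poles along components of $Y$.

By Lemma~\ref{glue}, the part of $\alpha-\Phi\alpha$ on $\cY$ is an element of $H^0(\omega_{\cY/B}(\Delta_Y))\otimes K$. Its residues are the $-a_{p',0}(\alpha)$. These therefore sum to zero, which gives the first condition in \eqref{cond}. Since they lie in $R$ and $Y$ is connected, they are also the residues of an element of $H^0(\omega_{\cY/B}(\Delta_Y))$. Subtracting that element, we find that on $\cY$
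\[
\alpha=\beta+\varepsilon,\qquad\text{with }\beta\in\cH\otimes K\text{ and }\varepsilon\in\Omega.
\]
Now \eqref{match} gives, for every $j\geq1$,
\[
a_{p',-j}(\alpha)=-t_p^ja_{p,j}(\alpha)\equiv-t_p^ja_{p,j}(\beta)\pmod{tR}.
\]
The left side lies in $R$ and reduces to $c_{p,j}(\varphi)$. So $\tau\beta\in R^J$, and the second condition in \eqref{cond} follows, using \eqref{high}.

Thus $V_{\pi,i}$ is contained in the space described. Every collection of polar parts with total residue zero comes from a rational section of $\omega_i$, unique up to $H^0(\omega_i)$. So that space has dimension $g$ by \eqref{genus}, and equality holds.
\end{proof}

The first condition in \eqref{cond} is an instance of the global residue condition of \cite{BCGGM}. When $Y$ is singular, we may apply Lemma~\ref{glue} to $\cY$, cut along all its nodes. Then \eqref{W} and Theorem~\ref{aspect} express $[W_\pi]$, for every $\pi$, in terms of the $t_b$ and of differentials on the deformed normalizations of the components.

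\section{The variety of smoothable systems}

Let $\Sigma_i:=C_i\cap\overline{C-C_i}$. By Theorem~\ref{aspect}, the tuple $(V_{\pi,i})_i$ is a point of
\[
\G:=\prod_i\G_i,\qquad\text{where }\G_i:=\Grass_g\big(H^0(\omega_i(2g\Sigma_i))\big).
\]
Let $\V\subseteq\G$ be the set of these points, as $\pi$ ranges over all smoothings, and let $\V_i$ be its image in $\G_i$. By \eqref{W}, the set $\V$ parameterizes the limit Weierstrass divisors. It does so with finite fibers. Indeed, \eqref{W} leaves finitely many choices for the divisors of the Wronskians, and the Wronskian map on $\G_i$ is finite, being a morphism given by sections of the Pl\"ucker bundle.

An \emph{arc} on a variety is a map from $B$ to it. We use the following standard fact.

\begin{lemma}\label{arcs}
Let $M$ be a smooth irreducible variety, and $\phi$ a morphism from a dense open subset $U\subseteq M$ to a projective variety. Let $\Gamma$ be the closure of its graph. For $m\in M$, the limits of $\phi$ along arcs through $m$ with generic point in $U$ form the fiber $\Gamma_m$. This fiber is projective and connected, and its dimension is upper semicontinuous in $m$.
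\end{lemma}

\begin{proof}
The limits lie in $\Gamma_m$. Conversely, each point of $\Gamma_m$ lies on an irreducible curve in $\Gamma$ meeting the graph, and a branch of this curve gives the required arc. The map $\Gamma\to M$ is projective and birational, so its fibers are connected by Zariski's main theorem, and their dimension is semicontinuous.
\end{proof}

Every pointed curve is a fiber of a family over a smooth irreducible variety $M$ with the following two properties: the general fiber is smooth, and every deformation over $B$ of the fiber at any point of $M$ is induced by an arc through that point. To see this, add marked points to make the curve stable, and take an \'etale chart of the moduli stack of stable pointed curves. We call such a family \emph{complete}. Shrinking $M$, we may choose a local equation along each marked section.

\begin{lemma}\label{tail}
Let $(Y,\Delta)$ be a tail of genus $h>0$.
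\begin{enumerate}
\item[(a)] $\T(Y,\Delta)$ is projective and connected, and its dimension is upper semicontinuous in a complete family.
\item[(b)] Suppose that $Y$ is smooth, and that there is $q\in\Delta$ with $h^0(\omega_Y(-(h-1)q-p))=0$ for every $p\in\Delta$, including $p=q$. Then $\T(Y,\Delta)$ has an open subset isomorphic to $\mathbb A^{\delta-1}$.
\item[(c)] In all cases, $\dim\T(Y,\Delta)\geq\delta-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the base of a complete family with fibers $Y_m$. For $Y_m$ smooth and $s\in(k^*)^\Delta$, let $\phi(m,s)$ be the image of $H^0(\omega_{Y_m})$ under $\beta\mapsto(s_p^ja_{p,j}(\beta))_{(p,j)\in J}$. Data on $Y_m$ come from arcs on $M\times\mathbb A^\Delta$ through $(m,0)$, and their limits are the limits of $\phi$. So (a) follows from Lemma~\ref{arcs}.

For (b), take any datum. The hypothesis with $p=q$ gives a basis $\beta_1,\dots,\beta_h$ of $\cH$ such that $(a_{q,j}(\beta_l))_{j,l\leq h}$ is the identity matrix. The hypothesis with $p\neq q$ says that $a_{p,1}(\beta_h)$ is a unit. Consider the chart of the Grassmannian where the Pl\"ucker coordinate indexed by $(q,1),\dots,(q,h)$ is nonzero. In this chart $\tau(\cH\otimes K)$ has coordinates $t_p^ja_{p,j}(\beta_l)/t_q^l$. They all lie in $R$ if and only if $t_p/t_q^h\in R$ for all $p\neq q$. In that case they all reduce to zero, except possibly the $\delta-1$ coordinates with $p\neq q$, $j=1$ and $l=h$. These take arbitrary values as the $t_p$ vary. This proves (b).

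A general member of a complete family satisfies the hypothesis of (b). So (c) follows from (a).
\end{proof}

\begin{theorem}\label{variety}
For every nodal curve $C$ of positive genus the following hold.
\begin{enumerate}
\item[(a)] $\V$ is closed in $\G$ and connected.
\item[(b)] The conditions \eqref{cond} identify $\V_i$ with $\prod_Y\T(Y,\Delta_Y)$, where $Y$ ranges over the tails of $C_i$. In particular,
\[
\dim\V_i\geq\sum_{h_Y>0}(\delta_Y-1).
\]
\item[(c)] Any $\dim\V_i$ smooth points of $C$ on $C_i$ lie in the support of a single limit Weierstrass divisor.
\end{enumerate}
\end{theorem}

\begin{proof}
Mark a smooth point $x_i$ of $C$ on each $C_i$, and take a complete family with base $M$, with $C$ lying over $m$. Choose $N\geq2g-1$ so large that taking the first $N$ Taylor coefficients at $x_i$ is injective on $H^0(\omega_i(2g\Sigma_i))$ for all $i$. This embeds $\G$ as a closed subvariety of $\prod_i\Grass_g(k^N)$.

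Taking the same coefficients of the holomorphic differentials on the smooth fibers gives a morphism $\phi$ from an open subset of $M$ to this product. Consider an arc through $m$ inducing a smoothing $\pi$. The lattice defining $V_{\pi,i}$ has Taylor coefficients in $R$, and its map to $R^N$ is injective modulo $t$. So the limit of $\phi$ along the arc is the image of $(V_{\pi,i})_i$. Now (a) follows from Lemma~\ref{arcs}.

Arbitrary data on the tails can be glued to any pointed smoothing of $C_i$. So (b) follows from Theorem~\ref{aspect} and Lemma~\ref{tail}.

Finally, the spaces containing a nonzero form that vanishes to order at least $g$ at a given point make up a Pl\"ucker hyperplane section of $\G_i$. Any $\dim\V_i$ hyperplanes have a common point on the projective variety $\V_i$. This proves (c).
\end{proof}

Whether $\V$ is projective and connected for every curve was asked in \cite[1.3]{EM}. In general position, see \cite[Thm.~10.6]{EM} for two components, and \cite{AEG} for projectivity with any number of components. Statements like (c) were obtained for two components in general position in \cite{CG} and \cite[Prop.~11.1]{EM}.

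\section{Limit Weierstrass points}

A point of a curve is a \emph{limit Weierstrass point} if it appears in $[W_\pi]$ for some smoothing $\pi$. Curves of genus at most one have none.

\begin{lemma}\label{rigid}
The set $\T(Y,\Delta)$ is a single point if and only if $h=0$, or $\Delta=\{p\}$ and $p$ is not a limit Weierstrass point of $Y$. In the latter case the point is $L_0:=\langle e_{p,1},\dots,e_{p,h}\rangle$.
\end{lemma}

\begin{proof}
The case $h=0$ is clear, and Lemma~\ref{tail}(c) covers the case where $h>0$ and $\delta>1$. So let $h>0$ and $\Delta=\{p\}$.

Suppose that $p$ is not a limit Weierstrass point, and take any datum. The aspect of $\cY$ on the component through $p$ has vanishing orders $0,\dots,h-1$ at $p$. So the lattice defining it has a basis $\beta_1,\dots,\beta_h$ such that $(a_{p,j}(\beta_l))_{j,l\leq h}$ is the identity matrix. All the $a_{p,j}(\beta_l)$ lie in $R$. Hence $t_p^{-l}\tau\beta_l$ reduces to $e_{p,l}$, and the limit is $L_0$.

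Suppose that $p$ is a limit Weierstrass point. After a finite base change, some smoothing has a section through $p$ that is a Weierstrass point of the generic fiber. For a datum with this section there is $\beta\neq0$ with $a_{p,j}(\beta)=0$ for $j\leq h$. So its limit is not $L_0$.

On the other hand, choose a section through $p$ that is not a Weierstrass point of the generic fiber. Then $\cH\otimes K$ has a basis $\beta_l$ normalized as above. If $\ord_t t_p$ is large, then $t_p^{-l}\tau\beta_l$ again reduces to $e_{p,l}$. So $L_0$ is a limit as well.
\end{proof}

\begin{theorem}\label{points}
Let $C$ be any nodal curve of genus $g>0$, and $x$ a smooth point of $C$ on $C_i$. Then $x$ is a limit Weierstrass point if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] Some tail of $C_i$ has positive genus and meets $C_i$ at two or more points.
\item[(b)] Some tail $Y$ of $C_i$ meets $C_i$ at a single point, which is a limit Weierstrass point of $Y$.
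\item[(c)] The sheaf $\omega_i\big(\sum_Y(h_Y+1)\Delta_Y-gx\big)$ has a nonzero section whose residues on each $\Delta_Y$ sum to zero.
\end{enumerate}
Moreover, $\V_i$ is a single point if and only if both {\rm(a)} and {\rm(b)} fail.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem~\ref{variety}(b) and Lemma~\ref{rigid}. If (a) or (b) holds, then $\V_i$ is connected and is not a point, so it has positive dimension. Then $x$ is a limit Weierstrass point by Theorem~\ref{variety}(c).

If both fail, then Theorem~\ref{aspect} and Lemma~\ref{rigid} show that, for every $\pi$, the aspect $V_{\pi,i}$ is the space of sections of $\omega_i(\sum_Y(h_Y+1)\Delta_Y)$ whose residues on each $\Delta_Y$ sum to zero. So $x$ appears in $[W_\pi]$ if and only if (c) holds.
\end{proof}

In (b) the curve $Y$ has fewer components than $C$, and the point is smooth on $Y$. So the theorem decides the matter in finitely many steps, each a linear condition on a single component. By comparison, \cite{BCGGM} reduces it to the existence of a twisted differential with prescribed zeros on some semistable model.

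The nodes that are limit Weierstrass points were described by Gendron \cite{Ge}, using \cite{BCGGM}. For completeness, we derive a description of them from Theorem~\ref{points}.

\begin{corollary}
Let $g\geq2$. Every nonseparating node of $C$ is a limit Weierstrass point. A separating node is one if and only if it is a limit Weierstrass point of one of the two curves that it joins.
\end{corollary}

\begin{proof}
Insert a smooth rational curve $E$ at the node $x$, obtaining a curve $\widetilde C$, and let $y\in E$ be a smooth point of $\widetilde C$. The pair $(\widetilde C,y)$ does not depend on $y$, up to isomorphism. By stabilization and contraction \cite{Kn}, smoothings of $C$ with a section through $x$ correspond to smoothings of $\widetilde C$ with a section through $y$, with the same generic fiber. After a finite base change, every Weierstrass point of the generic fiber extends to a section. So $x$ is a limit Weierstrass point of $C$ if and only if $y$ is one of $\widetilde C$.

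If $x$ is nonseparating, then $E$ satisfies (a) of Theorem~\ref{points}. Otherwise $E$ has two tails, of genera $h_1$ and $h_2$, attached at $w=0$ and $w=\infty$, and (a) fails. So does (c), because the forms $w^jdw/w$ with $-h_1\leq j\leq h_2$ and $j\neq0$ have a nonzero monomial as Wronskian. Only (b) remains.
\end{proof}

\begin{corollary}
Let $C$ be stable. The divisor $[W_\pi]$ is the same for all smoothings $\pi$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $C$ is the union of two smooth rational curves.
\item[(b)] Every node joining two distinct components is separating, and is not a limit Weierstrass point of either of the two curves that it joins.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{W} and Theorem~\ref{variety}, the divisor is independent of $\pi$ if and only if every $\V_i$ is a point. By Theorem~\ref{points}, this is so in case (a). If every tail has $\delta_Y=1$, it is equivalent to (b).

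Suppose then that every $\V_i$ is a point, and that $C_1$ has a tail $Y$ with $\delta_Y\geq2$. Then $Y$ has genus zero, so it is a tree of smooth rational curves. By stability, each end component of $Y$ meets $C_1$ at least twice. Let $C_2$ be an end component, or $Y$ itself if $Y$ is irreducible.

The tail $Y'$ of $C_2$ containing $C_1$ meets $C_2$ at least twice, so it has genus zero too. A second end component of $Y$ would lie in $Y'$ and give it positive genus. Hence $Y=C_2$ and $Y'=\overline{C-C_2}$. Among the components of the tree $Y'$, only $C_1$ meets $C_2$. Stability now forces $Y'=C_1$, and (a) holds.
\end{proof}

\section{Regularly smoothable systems on curves with two components}

Let $(Y,\Delta)$ be a tail with $Y$ smooth of genus $h>0$, and let $z_p$ be coordinates at the points of $\Delta$. For an effective divisor $D=\sum d_pp$ supported on $\Delta$, put
\[
H(D):=H^0(\omega_Y(-D)),\qquad F(D):=H^0(\cO_Y(D))/k.
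\]
By Riemann--Roch, $\dim H(D)-\dim F(D)=h-\deg D$. Let $A_D\beta:=(a_{p,j}(\beta))_{1\leq j\leq d_p}$. For a vector $x=(x_{p,j})_{1\leq j\leq d_p}$ and $f\in F(D)$, put $\langle x,f\rangle:=\sum x_{p,j}f_{p,j}$, where $f_{p,j}$ is the coefficient of $z_p^{-j}$ in $f$. By Serre duality, $A_D(H^0(\omega_Y))$ is the annihilator of $F(D)$.

The Kodaira--Spencer class of a deformation $\cY\to B$ of $(Y,\Delta)$ is, by Serre duality, a linear functional $\xi$ on $H^0(\omega_Y^2(\Delta))$. Every functional arises in this way. If $\alpha\in H(D)$ and $f\in F(D)$, then $\alpha\,df\in H^0(\omega_Y^2(\Delta))$. The next computation is classical; compare \cite{Di}. Its proof fixes our sign convention for $\xi$.

\begin{lemma}\label{KS}
Let $\beta\in\cH$ reduce to $\alpha\in H(D)$, and write $A_D\beta\equiv tx\pmod{t^2}$. Then $\langle x,f\rangle=\xi(\alpha\,df)$ for every $f\in F(D)$.
\end{lemma}

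\begin{proof}
Work modulo $t^2$, and trivialize the deformation of the affine curve $Y-\Delta$. Near $p$, this trivialization differs from the one given by $z_p$ by a formal meromorphic vector field $v_p$. The $v_p$ represent the Kodaira--Spencer class, and $\xi(\psi)=-\sum_p\Res_p\iota_{v_p}\psi$, where $\iota$ denotes contraction.

On $Y-\Delta$ write $\beta=\alpha+t\alpha'$. In the coordinate $z_p$ we then have $\beta=\alpha+t(\alpha'+d\iota_{v_p}\alpha)$. The residue theorem for $f\alpha'$ and integration by parts give
\[
\langle x,f\rangle=\sum_p\Res_pf(\alpha'+d\iota_{v_p}\alpha)=-\sum_p\Res_p(\iota_{v_p}\alpha)\,df=\xi(\alpha\,df).\qedhere
\]
\end{proof}

For the rest of this section let $C=C_1\cup C_2$, with smooth components meeting along $\Delta$. We describe the aspect on $C_1$; the other is obtained by symmetry, and then \eqref{W} gives $[W_\pi]$. Put $Y:=C_2$ and $h:=g_2$. If $h=0$, the aspect is always $H^0(\omega_1(\Delta))$, so assume $h>0$.

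A smoothing is \emph{regular} if $S$ is. In that case we can choose coordinates with $z_pw_p=t$ at each $p\in\Delta$. Let $\xi$ be the Kodaira--Spencer class of the deformation $\cY$ obtained by cutting. Abbreviate $H_j:=H(j\Delta)$, $F_j:=F(j\Delta)$ and $A_j:=A_{j\Delta}$. Let $n$ be the least positive integer such that $\dim H_{n+1}\leq\dim F_n$. Consider the condition
\begin{equation}\label{gen}
\begin{gathered}
\text{the pairing $(\alpha,f)\mapsto\xi(\alpha\,df)$ induces}\\
\text{a surjection $H_n\to F_{n-1}^*$ and an injection $H_{n+1}\to F_n^*$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{regular}
For every position of $\Delta$, condition \eqref{gen} holds for all $\xi$ in a dense open set. If it holds for the regular smoothing $\pi$, then $V_{\pi,1}$ consists of the $\varphi\in H^0(\omega_1((n+2)\Delta))$ for which there is $\alpha\in H_n$ such that
\[
c_{p,n+1}(\varphi)=a_{p,n+1}(\alpha)\ \text{ for all }p\in\Delta,
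\qquad
\sum_{p\in\Delta}c_{p,n}(\varphi)f_{p,n}=\xi(\alpha\,df)\ \text{ for all }f\in F_n.
\]
\end{theorem}

\begin{proof}
We have $\dim H_n\geq\dim F_{n-1}$, by the minimality of $n$ or because $F_0=0$. So \eqref{gen} says that two pairings have maximal rank, and each of these conditions is open. Consider one of them, between spaces $H$ and $F$, and let $r:=\min(\dim H,\dim F)$. Since $d$ is injective on $F$, evaluation at $r$ general points of $Y$ has rank $r$ on both $H$ and $dF$. The sum of the evaluations at these points, in chosen local trivializations, is then a functional $\xi$ for which the pairing has rank $r$. This proves the first assertion.

Assume \eqref{gen}, and let
\[
\cH':=\cH+t^{-1}\{\beta\in\cH\mid\beta\text{ reduces to an element of }H_n\}.
\]
On $\cH'$ the coefficients $a_{p,j}$ take values in $R$ for $j\leq n$, and in $t^{-1}R$ for $j>n$. Lemma~\ref{KS} and Serre duality give the following. For $\alpha\in H_n$ and a vector $x$ with levels at most $n$, there is $\beta\in\cH'$ with $t\beta\equiv\alpha$ and $A_n\beta\equiv x$ modulo $t$ if and only if
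\begin{equation}\label{lift}
\langle x,f\rangle=\xi(\alpha\,df)\quad\text{for all }f\in F_n.
\end{equation}
The same argument for $(n-1)\Delta$, together with the surjection in \eqref{gen}, shows that $A_{n-1}\colon\cH'\to R^{(n-1)\delta}$ is surjective modulo $t$. So it is surjective.

For $j<n$ choose $\beta\in\cH'$ with $A_{n-1}\beta=e_{p,j}$. Then $t^{-j}\tau\beta$ reduces to $e_{p,j}$. So the limit $L$ contains all vectors supported in levels below $n$.

Now let $(x,\alpha)$ satisfy \eqref{lift}, with $x$ supported in level $n$, and take $\beta$ as above. Subtracting an element of $t\cH'$, we may assume $A_{n-1}\beta=0$. Then $t^{-n}\tau\beta$ reduces to
\[
x+\sum_pa_{p,n+1}(\alpha)\,e_{p,n+1},
\]
so this vector lies in $L$. If it is zero, then $x=0$ and $\alpha\in H_{n+1}$, and so $\alpha=0$ by the injection in \eqref{gen}. The pairs $(x,\alpha)$ form a space of dimension at least
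\[
\delta+\dim H_n-\dim F_n=h-(n-1)\delta.
\]
We have thus found $h$ independent vectors in $L$, and they span it. Theorem~\ref{aspect} finishes the proof.
\end{proof}

Riemann--Roch shows that $n$ is $\ell-1$ or $\ell$, where $\ell:=\lceil h/\delta\rceil$. So, however special $\Delta$ is, the aspect of a general regular smoothing lies between $H^0(\omega_1((\ell-1)\Delta))$ and $H^0(\omega_1((\ell+2)\Delta))$.

In \cite[Lemma~1 and Thm.~4]{EM0} the aspect on $C_1$ of a regular smoothing is computed under the hypothesis
\begin{equation}\label{EMreg}
h^0(\omega_2(-j\Delta))=\max(g_2-j\delta,0)\quad\text{for all }j\geq0.
\end{equation}
The answer there depends only on the sheaf $\cO_S(C_1)|_C$. This sheaf is determined by the coordinates that $z_p$ and $w_p$ induce on $C$. The next result shows that \eqref{EMreg} is the exact range of validity of such an answer.

\begin{corollary}
If \eqref{EMreg} holds, then Theorem~\ref{regular} applies to every regular smoothing, and its formula does not involve $\xi$. If \eqref{EMreg} fails, then there are two regular smoothings, with local equations $z_pw_p=t$ inducing the same coordinates on $C$, whose aspects on $C_1$ differ.
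\end{corollary}

\begin{proof}
Condition \eqref{EMreg} says that, for each $j$, one of $H_j$ and $F_j$ is zero. Suppose it holds. Since $\dim H_n\geq\dim F_{n-1}$ and $\dim F_n\geq\dim H_{n+1}$, we get $F_{n-1}=0$ and $H_{n+1}=0$. So \eqref{gen} is vacuous, and the pairing on $H_n\times F_n$ is zero.

Suppose instead that $H_j$ and $F_j$ are both nonzero, and let $\rho:=h-\dim H_j$. For the constant deformation of $Y$, with constant coordinates and $t_p=t$, the limit is the graded space associated with the filtration of $H^0(\omega_Y)$ by the $H_l$. Its projection to the levels at most $j$ has dimension $\rho$.

Now choose a deformation with $\xi(\alpha\,df)\neq0$ for some $\alpha\in H_j$ and $f\in F_j$, again with $t_p=t$. Form $\cH'$ with $j$ in place of $n$. By Lemma~\ref{KS}, there are $\rho+1$ elements of $\cH'$ whose images under $A_j$ are independent modulo $t$. Let $\beta$ be an $R$-linear combination of them whose coefficients are not all in $tR$. Then $\tau\beta$ has an entry of level at most $j$ with order at most $j$, while its entries of higher level have order at least $j$. So the limit contains a space of dimension $\rho+1$ that projects injectively to the levels at most $j$.

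The two limits therefore differ. Gluing the two data to a fixed deformation of $C_1$ gives the required smoothings.
\end{proof}

\section{The dimension of the variety}

Let $C=C_1\cup C_2$, with irreducible, possibly singular, components meeting along a set $\Delta$ of $\delta$ points. Assume that $g_1+g_2>0$, and that $g_1g_2>0$ if $\delta=1$. Say that $\Delta$ is \emph{general on $C_i$} if $h^0(\omega_i(-D))=0$ for every effective divisor $D$ of degree $g_i$ supported on $\Delta$. The theorem announced in \cite[Thm.~6]{EM0} and proved in \cite[Thm.~10.6]{EM} states that, if $\Delta$ is general on both components, then $\V$ is projective, connected and of pure dimension $\delta-1$. By Theorem~\ref{variety}, the first two conclusions need no hypothesis. We now show that the third is equivalent to the hypothesis.

\begin{theorem}\label{dim}
We always have $\dim\V\geq\delta-1$. Equality holds if and only if $\Delta$ is general on both components. More precisely, if $\Delta$ is not general on $C_2$, then $\dim\V_1\geq\delta$.
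\end{theorem}

\begin{proof}
In view of Theorem~\ref{variety}(b) and the theorem just quoted, it suffices to prove the last assertion. Put $Y:=C_2$ and $h:=g_2$. Let $D=\sum d_pp$ be effective of degree $h$, supported on $\Delta$, with $h^0(\omega_Y(-D))>0$. Then $h\geq2$. We must show that $\dim\T(Y,\Delta)\geq\delta$.

Take a complete family for $(Y,\Delta)$ with irreducible fibers and base $M$. Let $\theta$ be the determinant of $A_D$, a function on $M$ after shrinking. On any irreducible curve of genus $h$, a general choice of the points $p$ gives $h^0(\omega(-D))=0$. So $\theta$ vanishes identically neither on $M$ nor on any component of the locus of singular fibers. Let $Z$ be a component of the divisor $\theta=0$ through the given point. By Lemma~\ref{tail}(a), we may replace $(Y,\Delta)$ by a general member over $Z$, which is smooth.

Let $D'$ be any effective divisor supported on $\Delta$. Consider the locus of smooth fibers on which $\dim H(D')$ and $\dim F(D')$ take given positive values. By Lemma~\ref{KS}, its tangent vectors at a general point annihilate all the products $\alpha\,df$. So its codimension is at least the larger of the two values. Since $Z$ has codimension one, applying this to $D$, $D+p$ and $D-p$ gives
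\begin{equation}\label{simple}
\begin{gathered}
H(D)=k\alpha\ \text{ for some }\alpha\neq0,\qquad H(D+p)=0\ \text{ for all }p\in\Delta,\\
H(D-p)=k\alpha\ \text{ whenever }d_p>0.
\end{gathered}
\end{equation}
If $f$ spans $F(D)$, then by Lemma~\ref{KS} the derivative of $\theta$ in a direction $\xi$ is a fixed nonzero multiple of $\xi(\alpha\,df)$. So $d\theta\neq0$.

Choose $q\in\Delta$ with $d_q$ maximal. Let $N$ be the product of the nonzero $d_p$, and $\epsilon:=N/d_q$. Put $\mu_p:=N/d_p$ if $d_p>0$, and $\mu_p:=N+\epsilon$ if $d_p=0$. Fix an arc on $M$ along which $\theta$ has order exactly $\epsilon$, and let $t_p:=u_pt^{\mu_p}$ with $u_p\in k^*$.

For $I\subseteq J$ with $|I|=h$, the Pl\"ucker coordinate of $\tau(\cH)$ indexed by $I$ is
\[
P_I=\theta_I\prod_{(p,j)\in I}t_p^j,
\]
where $\theta_I\in R$ is the corresponding minor of the matrix of the $a_{p,j}$. Let $I_0:=\{(p,j)\mid j\leq d_p\}$, so that $\theta_{I_0}=\theta$. The weight $j\mu_p$ is at most $N$ on $I_0$, and at least $N+\epsilon$ outside $I_0$. Hence $P_{I_0}$ has the least order among all the $P_I$.

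If $d_p>0$, obtain $I_p$ from $I_0$ by replacing $(p,d_p)$ with $(q,d_q+1)$. If $d_p=0$, obtain $I_p$ by replacing $(q,d_q)$ with $(p,1)$. By \eqref{simple}, each $\theta_{I_p}$ is a unit. So at $t=0$ the ratio $P_{I_p}/P_{I_0}$ is a nonzero constant, independent of $u$, times
\[
u_q^{d_q+1}/u_p^{d_p}\quad\text{if }d_p>0,
\qquad\qquad
u_p/u_q^{d_q}\quad\text{if }d_p=0.
\]
For $p=q$ this monomial is $u_q$. The $\delta$ monomials are therefore algebraically independent, and the limits obtained by varying $u$ form a family of dimension $\delta$.
\end{proof}

\begin{example}
The dimension of $\V$ need not be pure. Let $C_1=\mathbb P^1$, let $C_2$ be smooth of genus $2$, and let $\delta\geq3$, so that $C$ is stable. Suppose that on $C_2$ the set $\Delta$ contains a Weierstrass point, and also a point $q$ whose hyperelliptic conjugate is not in $\Delta$. Since $\V_2$ is a point, $\V\cong\T(C_2,\Delta)$. This variety has dimension at least $\delta$ by Theorem~\ref{dim}. By Lemma~\ref{tail}(b), it has a nonempty open subset of dimension $\delta-1$.
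\end{example}

We have no closed formula for the dimension of $\V$ in special position, nor for its number of components. Our last result shows that, already for $\delta=1$, computing the dimensions of the $\V_i$ includes the classical problem of computing the dimensions of the loci of curves with a given Weierstrass semigroup.

\begin{proposition}
Let $Y$ be smooth of genus $h>0$, and $p\in Y$. Let $Z\subseteq\mathcal M_{h,1}$ be the locus of pointed curves with the same Weierstrass semigroup as $(Y,p)$. Then $\dim\T(Y,p)$ is at least the codimension of $Z$ at $(Y,p)$. Equality holds if $(Y,p)$ is general in an irreducible component of $Z$.
\end{proposition}

\begin{proof}
Let $M$ be an \'etale chart of $\mathcal M_{h,1}$ at $(Y,p)$, and $d:=\dim M$. Let $\Gamma$ be the closure of the graph of the map $\phi(m,s)$ in the proof of Lemma~\ref{tail}. It is irreducible of dimension $d+1$. So its divisor $\Gamma_0:=\{s=0\}$ has pure dimension $d$, and the fibers of $\Gamma_0\to M$ are the varieties $\T$. Hence, over a general point of a component $Z'$ of $Z$, the fiber has dimension at most $d-\dim Z'$.

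For the lower bound, let $n_1<\dots<n_h$ be the gaps at $p$. Shrinking $M$, choose a basis $\beta_l$ of the relative differentials such that $(a_{p,n_r}(\beta_l))_{r,l}$ is the identity matrix. Then $Z$ is defined on $M$ by the equations $a_{p,j}(\beta_l)=0$ for $j<n_l$.

Consider the open subset of $\Gamma$ where the Pl\"ucker coordinate indexed by the gaps is nonzero. There the functions $s^{j-n_l}a_{p,j}(\beta_l)$ are regular. So the part of $\Gamma_0$ in this open subset maps into $Z$. That part contains a point over $(Y,p)$, namely the limit given by the constant deformation. The fiber through this point has dimension at least $d-\dim_{(Y,p)}Z$.
\end{proof}

\medskip
\noindent{\sc Acknowledgements.} The approach through the variety $\V$ and formula \eqref{W} is due to Esteves and Medeiros \cite{Es,EM0,EM}. Curves of compact type were treated by Eisenbud and Harris \cite{EH}. Other results in general position are due to Coppens and Gatto \cite{CG} and to Esteves and Salehyan \cite{ES}. Where the general position hypothesis holds, \cite{EM} and \cite{AEG} give finer information on the strata of $\V$ than we do.

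\begin{thebibliography}{99}

\bibitem{AEG} O. Amini, E. Esteves and E. Garcez, \emph{Limit canonical series}, preprint. See also their \emph{Residue polytopes}, arXiv:2410.13554, \S1.1.

\bibitem{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018), 2347--2416.

\bibitem{CG} M. Coppens and L. Gatto, \emph{Limit Weierstrass schemes on stable curves with 2 irreducible components}, Rend. Mat. Acc. Lincei (9) 12 (2001), 205--228.

\bibitem{Di} S. Diaz, \emph{Tangent spaces in moduli via deformations with applications to Weierstrass points}, Duke Math. J. 51 (1984), 905--922.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Existence, decomposition, and limits of certain Weierstrass points}, Invent. Math. 87 (1987), 495--515.

\bibitem{Es} E. Esteves, \emph{Linear systems and ramification points on reducible nodal curves}, Mat. Contemp. 14 (1998), 21--35.

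\bibitem{EM0} E. Esteves and N. Medeiros, \emph{Limits of Weierstrass points in regular smoothings of curves with two components}, arXiv:math/0003186.

\bibitem{EM} E. Esteves and N. Medeiros, \emph{Limit canonical systems on curves with two components}, Invent. Math. 149 (2002), 267--338. Numbering as in arXiv:math/0008108.

\bibitem{ES} E. Esteves and P. Salehyan, \emph{Limit Weierstrass points on nodal reducible curves}, Trans. Amer. Math. Soc. 359 (2007), 5035--5056.

\bibitem{Ge} Q. Gendron, \emph{Sur les n\oe uds de Weierstra\ss}, Ann. H. Lebesgue 4 (2021), 571--589.

\bibitem{GKN} S. Grushevsky, I. Krichever and C. Norton, \emph{Real-normalized differentials: limits on stable curves}, Russian Math. Surveys 74 (2019), 265--324.

\bibitem{HS} D. Harbater and K. Stevenson, \emph{Patching and thickening problems}, J. Algebra 212 (1999), 272--304.

\bibitem{HN} X. Hu and C. Norton, \emph{General variational formulas for Abelian differentials}, arXiv:1706.05366.

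\bibitem{Kn} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.

\end{thebibliography}

\end{document}
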